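# On Information Design in Bilateral Trade

Claude

*Autonomous unpublished manuscript*

**Abstract.** A designer chooses both a bilateral trading mechanism and what each trader privately learns about his or her own valuation. We bound the share of first-best gains from trade that is attainable without a deficit. First, for all independent priors, finite monotone partitions attain at least $14/19\approx 73.7\%$, whereas the tight guarantee for fully informed traders is $1/2$. Second, for some priors, no design attains $13/15\approx 86.7\%$, so the 95% guarantee known for binary priors does not extend. The two bounds determine the worst-case loss to within a factor of two. As an application, a broker who controls information can always earn more than one fifth of first-best gains.

## 1. Introduction

Private information prevents a buyer and a seller from realizing all gains from trade (Myerson and Satterthwaite, 1983). A recent literature asks how large the loss can be (e.g., Blumrosen and Mizrahi, 2016, Deng et al., 2022, and Fei, 2022). Liu et al. (2026) show that the second-best mechanism always attains half of first-best gains, and that this share is tight.[^1] This literature takes the traders' information as given. Often, however, the party that sets the trading rules also controls the inspections, trials, and appraisals through which traders learn what the good is worth to them.

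Schottmüller (2023) studies this joint design of information and mechanism, and interprets its shortfall from the first best as the minimal loss due to asymmetric information.[^2] He shows that optimal signals are monotone partitions, and that more than 95% of first-best gains are attainable when both priors are binary. The size of the loss for general priors has remained open. To our knowledge, the only general guarantee is the one half inherited from full disclosure. Thus, it was not known whether information design improves the worst case at all, or whether the 95% guarantee always holds. We settle both questions.

Our first result is that information design guarantees $14/19$ of first-best gains for all independent priors. The design is a finite grid of prices. Each trader learns only where his or her valuation falls in the grid, and trade occurs when some price on the grid suits both traders. Truthful reporting is a dominant strategy.

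Our second result is that no design guarantees $13/15$. Hence the worst-case loss lies between $2/15\approx 13.3\%$ and $5/19\approx 26.3\%$. We do not determine its exact value.

The main obstacle to a guarantee is that the joint design problem is not convex. With fixed information, a mechanism that runs a surplus can be mixed with one that runs a deficit, and linear programming duality applies. Two designs with different signals cannot be mixed in this way. We instead construct a continuous family of grids, each of which satisfies a linear inequality in gains and profit, and move along the family until the budget balances.[^3]

The same inequality applies to a profit-maximizing broker. With fully informed traders, her profit can be an arbitrarily small share of first-best gains. With control over information, this share is at least $(\sqrt2-1)/2$.

[^1]: Bei et al. (2026) and Bergemann et al. (2026) extend this guarantee to matching markets and multidimensional markets.

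[^2]: Bergemann and Pesendorfer (2007) and Bergemann, Heumann, and Morris (2022) study joint design in auctions and screening, and show that pooling is valuable because it reduces information rents. Cai, Li, and Wu (2024) show that an auctioneer who controls information extracts at least $1-1/e$ of first-best welfare. These problems have no budget constraint.

[^3]: Choosing prices whose quantiles differ by a constant factor is a device of Colini-Baldeschi et al. (2017), Deng et al. (2022), and Fei (2022). Our grid alternates such steps between the two traders and uses the resulting prices as pooling cutoffs.

## 2. Model

A buyer's *value* $v$ and a seller's *cost* $c$ are independent random variables with finite means. *First-best gains* are $W^*=\mathbb E[\max\{v-c,0\}]$, and we assume that $W^*>0$.

A *design* consists of two signals and a mechanism. The buyer privately observes a signal about $v$, and the seller privately observes a signal about $c$. The signals may be noisy, with noise that is independent across traders. The traders have no other information and are risk neutral. The mechanism maps their reports to a probability of trade, a payment by the buyer, and a payment to the seller. It must be Bayesian incentive compatible and interim individually rational.

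The *gains* $W$ of a design are the expectation of $v-c$ times the probability of trade. Its *profit* $\Pi$ is the expected payment by the buyer less the expected payment to the seller. A design is *feasible* if $\Pi\ge0$.[^4] Our object of interest is
$$
\alpha=\inf_{\text{priors}}\ \sup_{\text{feasible designs}}\ \frac{W}{W^*}.
$$

It is useful to order traders by their eagerness to trade. Write $v=V(q)$ and $c=C(p)$, where the *ranks* $q$ and $p$ are uniform on $[0,1]$, $V$ is nonincreasing, and $C$ is nondecreasing. Ties at atoms are broken at random. A signal is a *monotone partition* if it reveals which of several intervals contains the rank.

A *staircase* is a design given by cutoffs
$$
1=q_0\ge q_1>\dots>q_n>q_{n+1}=0\quad\text{and}\quad 0=p_0<p_1<\dots<p_n\le p_{n+1}=1 .
$$
The buyer learns the index $i$ such that $q\in(q_{i+1},q_i]$, and his expected value is then $b_i$. The seller learns the index $j$ such that $p\in(p_{j-1},p_j]$, and her expected cost is then $s_j$. After reports $i$ and $j$, trade occurs iff $i\ge j$, in which case the buyer pays $b_j$ and the seller receives $s_i$. We allow $n=0$, which means no trade.

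Since $b_i$ and $s_j$ are nondecreasing in the index, truthful reporting is dominant and gives each trader a nonnegative expected utility against every report of the other. The gains and profit of a staircase are
$$
W=\sum_{k=1}^n\big[(q_k-q_{k+1})p_kb_k-(p_k-p_{k-1})q_ks_k\big],\tag{1}
$$
$$
\Pi=\sum_{k=1}^n\big[(p_k-p_{k-1})q_kb_k-(q_k-q_{k+1})p_ks_k\big].\tag{2}
$$

[^4]: Because the signals are independent, the payments of a feasible design can be rearranged to balance at every report profile, while preserving Bayesian incentive compatibility and interim individual rationality (Börgers and Norman, 2009).

## 3. Lower Bound for Arbitrary Priors

We first describe the design for *continuous* priors. By this we mean that $v$ and $c$ have a common support $[\underline x,\overline x]$, on which
$$
Q(x)=\Pr(v\ge x)\quad\text{and}\quad P(x)=\Pr(c\le x)
$$
are continuous and strictly monotone, with $Q(\overline x)=P(\underline x)=0$.

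Fix a *ratio* $r\in(0,1)$. Starting from $x_0=\underline x$, define $y_0,x_1,y_1,x_2,\dots$ in $[\underline x,\overline x]$ by
$$
P(y_k)=\min\{P(x_k)/r,\,1\}\quad\text{and}\quad Q(x_{k+1})=r\,Q(y_k).\tag{3}
$$
In words, the price rises from $x_k$ until supply has grown by the factor $1/r$, and then rises further until demand has shrunk by the factor $r$. Since $P(x_1)>0$, the sequence reaches $\overline x$ in finitely many steps. Let $n$ be the last index with $x_n<\overline x$. The *alternating staircase* with ratio $r$ has cutoffs $q_k=Q(x_k)$ and $p_k=P(x_k)$. It trades iff $c\le x_k\le v$ for some $k\in\{1,\dots,n\}$.

**Theorem 1.** *For all priors, there is a feasible staircase with $W\ge\frac{14}{19}W^*$. Thus $\alpha\ge 14/19$.*

The proof has two parts. The first part shows that the alternating staircase satisfies $W\ge rW^*$ and
$$
\big(1-2(1-r)^2\big)\,W+(1-r)\,\Pi\ \ge\ r^2(2-r)\,W^*.\tag{4}
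$$
The grid is fine enough to preserve gains. Among the pairs with $c<x<v$, either a share $r$ of the sellers accept the grid price below $x$, or a share $r$ of the buyers accept the grid price above $x$. The grid is also coarse enough to raise revenue. Of the buyers who accept $x_k$, at least a share $1-r$ are pooled in the interval just above $x_k$, and the threshold payment is the mean of this interval rather than its lower end. The same holds for sellers.

The second part chooses $r$. At $r=1-1/\sqrt2$, the coefficient on $W$ in (4) vanishes, so profit is positive. If profit is still nonnegative at $r=3/4$, then this ratio attains three quarters of first-best gains. Otherwise, profit is zero at some intermediate ratio, and (4) gives
$$
\frac W{W^*}\ge\frac{r^2(2-r)}{1-2(1-r)^2}>\frac{14}{19}.
$$
An approximation argument then covers priors with atoms, gaps, or unbounded supports.

**Example 1.** Let $v$ and $c$ be uniform on $[0,1]$, so $W^*=1/6$. With fully informed traders, the second-best mechanism attains $27/32$ of $W^*$ (Myerson and Satterthwaite, 1983). The alternating staircase with ratio $3/4$ has prices $1/4$, $1/2$, and $3/4$, and it attains $15/16$ of $W^*$. With fully informed traders, this trading rule would run a deficit of $1/16$. When traders learn only their quartiles, it earns a profit of $1/32$.

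## 4. Upper Bound for Arbitrary Designs

We now construct priors under which every design loses a substantial share of first-best gains. Fix a large $K$. For $h\in[0,5/4]$, let
$$
a(h)=e^{K(1+h)}\quad\text{and}\quad z(h)=\min\{1,\,5/4-h\}.
$$
Rescale ranks to be uniform on $(0,M]$, where $M=a(5/4)$. Let $\nu$ be the measure on pairs $(a,z)\in[0,M]^2$ that is the sum of three parts:

- the *center* is a unit mass at $(1,1)$;
- the *first wing* places mass $\mathrm dh/a(h)$ at $(a(h),z(h))$;
- the *second wing* places mass $\mathrm dh/a(h)$ at $(z(h),a(h))$.

The priors are given by the bounded functions
$$
V(q)=\nu\{(a,z):a\ge q\}\quad\text{and}\quad C(p)=\nu\{(a,z):z<p\}.\tag{5}
$$

**Theorem 2.** *If the priors are given by (5) and $K$ is sufficiently large, then every design satisfies*
$$
W+\tfrac25\Pi<\tfrac{13}{15}W^*.
$$
*In particular, every feasible design has $W<\frac{13}{15}W^*$. Thus $\alpha\le 13/15$.*

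The proof again has two parts. The first part shows that it suffices to consider staircases. This is a version, for the objective $W+\frac25\Pi$, of the structural results of Bergemann and Pesendorfer (2007) and Schottmüller (2023). We include a proof for completeness.

The second part bounds the value of a staircase. Call a trader *eager* if his or her rescaled rank is at most $1$. The center represents meetings of two eager traders and accounts for 40% of first-best gains. Each wing represents meetings of an eager trader with a far more common type of partner and accounts for 30%. If both wings are served in full, each eager trader obtains a rent equal to almost the entire gains at the center, which causes a deficit. Pooling eager traders reduces this rent, but it is costly. The wings span so many scales that a pool can trade only with partners who suit almost all of its members. This tradeoff reduces to a quadratic optimization problem.

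Because the bound is linear in $W$ and $\Pi$, it continues to hold if the designer can publicly randomize over designs and needs to break even only on average.

## 5. Application to Brokerage

Suppose that the designer is a broker who maximizes $\Pi$. If traders are fully informed, she cannot secure any fixed positive share of first-best gains. For example, let $c=0$, and let $v\in[1,N]$ satisfy $\Pr(v\ge x)=1/x$. Then $W^*=1+\ln N$, but her profit is at most the monopoly revenue of $1$. Control over information changes this conclusion.

**Proposition 1.** *For all priors, the supremum of $\Pi$ over staircases is at least $\frac{\sqrt2-1}{2}W^*\approx0.207\,W^*$.*

Proposition 1 also bears on efficiency. Hajiaghayi et al. (2025) show that, with fully informed traders, a profit-maximizing broker may realize an arbitrarily small share of first-best gains. Individual rationality implies $W\ge\Pi$. Hence, when the broker also chooses the signals, any profit-maximizing design realizes more than one fifth of first-best gains.

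## 6. Conclusion

With fully informed traders, incentive and budget constraints can destroy half of the gains from trade. Coarsening the traders' information cuts the worst-case loss to at most $5/19$, but no signals can cut it below $2/15$. Thus, information design substantially improves the worst case, and binary priors substantially understate the loss that remains.

The exact value of $\alpha$ is still open. For a given ratio, our grid uses only the way in which the quantiles of the two priors interleave. A grid that also responds to where the gains are concentrated may yield a better guarantee.

## Appendix: Proofs

### A.1. Proof of Theorem 1

Let $d(r)=1-2(1-r)^2$ and $r_0=1-1/\sqrt2$. Then $d(r_0)=0$ and $0<d(r)\le1$ for $r\in(r_0,1)$. By (3), the alternating staircase satisfies
$$
p_{k-1}\le rp_k\quad\text{and}\quad q_{k+1}\le rq_k\quad\text{for } k=1,\dots,n.\tag{6}
$$

**Lemma 1.** *For continuous priors, the alternating staircase satisfies $W\ge rW^*$ and (4). Its profit is continuous in $r$ on $[r_0,3/4]$.*

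*Proof.* For $k=0,\dots,n$ and $x\in(x_k,x_{k+1})$, define
$$
u(x)=\frac{p_k}{P(x)}\in[0,1]\quad\text{and}\quad w(x)=\frac{q_{k+1}}{Q(x)}\in[0,1].
$$
If $x\le y_k$, then $P(x)\le p_k/r$ and $q_{k+1}=rQ(y_k)\le rQ(x)$, so $u\ge r\ge w$. If $x>y_k$, then $y_k<\overline x$ and $P(y_k)=p_k/r$, so $u\le r\le w$. In both cases,
$$
\max\{u,w\}\ge r\quad\text{and}\quad(u-r)(w-r)\le0.\tag{7}
$$

Consider the gains. Since $\max\{v-c,0\}=\int\mathbf 1\{c<x<v\}\,\mathrm dx$, we have $W^*=\int PQ\,\mathrm dx$. The staircase never trades when $v<c$. For $x\in(x_k,x_{k+1})$, a pair with $c<x<v$ trades iff $c\le x_k$ or $v\ge x_{k+1}$, up to a null event. Thus,
$$
W=\int PQ\,(u+w-uw)\,\mathrm dx.\tag{8}
$$
Since $u+w-uw\ge\max\{u,w\}$, we obtain $W\ge rW^*$ from (7).

Consider the profit. Adding and subtracting $x_k$ in (2) gives
$$
\Pi=\sum_{k=1}^n\Big[(p_k-p_{k-1})q_k(b_k-x_k)+(q_k-q_{k+1})p_k(x_k-s_k)+x_k(p_kq_{k+1}-p_{k-1}q_k)\Big].
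$$
We treat the three terms in turn. Since $s_k\le x_k\le b_k$,
$$
q_k(b_k-x_k)\ge(q_k-q_{k+1})(b_k-x_k)=\int_{x_k}^{x_{k+1}}(Q-q_{k+1})\,\mathrm dx,
$$
$$
p_k(x_k-s_k)\ge(p_k-p_{k-1})(x_k-s_k)=\int_{x_{k-1}}^{x_k}(P-p_{k-1})\,\mathrm dx.
$$
By (6) and $p_0=q_{n+1}=0$, the first terms therefore sum to at least $(1-r)\int PQ\,u(1-w)\,\mathrm dx$, and the second terms sum to at least $(1-r)\int PQ\,w(1-u)\,\mathrm dx$. By summation by parts, the third terms sum to
$$
-\sum_{k=0}^np_kq_{k+1}(x_{k+1}-x_k)=-\int PQ\,uw\,\mathrm dx.
$$
Hence,
$$
\Pi\ge\int PQ\,\big[(1-r)(u+w-2uw)-uw\big]\,\mathrm dx.\tag{9}
$$
Inequality (4) follows from (7), (8), (9), and the identity
$$
d(r)(u+w-uw)+(1-r)\big[(1-r)(u+w-2uw)-uw\big]=(2-r)\big[r^2-(u-r)(w-r)\big].
$$

Finally, consider continuity. Recursion (3) defines $x_k$ for all $k$, with $x_k=\overline x$ for $k>n$, and each $x_k$ is continuous in $r$. For $r\le3/4$, we have $p_1\ge P(Q^{-1}(3/4))>0$, so $n$ is uniformly bounded by (6). Set the $k$th term of (2) to zero when $k>n$. This term is continuous at every $r$ with $x_k<\overline x$, because the intervals that define $b_k$ and $s_k$ then have positive probability. It is also continuous at every $r$ with $x_k=\overline x$, because its absolute value is at most $2Q(x_k)\max\{|\underline x|,|\overline x|\}$. ∎

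Since $r_0(2-r_0)=1/2$, inequality (4) at $r=r_0$ reads
$$
\Pi\ge\frac{r_0}{2(1-r_0)}W^*=\frac{\sqrt2-1}2W^*.\tag{10}
$$

**Claim 1.** *There is $\gamma>0$ such that $r^2(2-r)\ge\frac{14}{19}d(r)+\gamma$ for all $r\in[0,1]$.*

*Proof.* Let $t=r-0.56$, so $t\le0.44$. Then
$$
19r^2(2-r)-14d(r)=0.000896+0.0448\,t+(34.08-19t)\,t^2\ge0.000896+0.0448\,t+25t^2,
$$
and the last quadratic has a negative discriminant. ∎

Now take arbitrary priors and $\varepsilon>0$. By truncating $V$ and $C$ to a large common interval and then approximating in $L^1$, we obtain continuous priors whose quantile functions $\hat V$ and $\hat C$ satisfy
$$
\int_0^1|V-\hat V|\,\mathrm dq+\int_0^1|C-\hat C|\,\mathrm dp\le\varepsilon.
$$
Hats denote quantities under these priors. Fix any cutoffs that satisfy (6) for some $r\le3/4$, and use them under both pairs of priors, with payments computed from the respective conditional means. By (6), $q_k\le4(q_k-q_{k+1})$ and $p_k\le4(p_k-p_{k-1})$. So (1), (2), and the definition of $W^*$ imply
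$$
|W-\hat W|\le\varepsilon,\qquad|\Pi-\hat\Pi|\le4\varepsilon,\qquad|W^*-\hat W^*|\le\varepsilon.\tag{11}
$$

Let $\hat W(r)$ and $\hat\Pi(r)$ be the gains and profit of the alternating staircase for the continuous priors. By (11), it suffices to find $r\in[r_0,3/4]$ such that
$$
\hat\Pi(r)\ge4\varepsilon\quad\text{and}\quad\hat W(r)\ge\tfrac{14}{19}\hat W^*+2\varepsilon.\tag{12}
$$
Take $\varepsilon$ small enough that $\min\{\gamma,1/76\}\hat W^*\ge6\varepsilon$.

If $\hat\Pi(3/4)\ge4\varepsilon$, then $r=3/4$ satisfies (12), because $\hat W(3/4)\ge\frac34\hat W^*$ and $\frac34-\frac{14}{19}=\frac1{76}$.

Otherwise, since $\hat\Pi(r_0)>4\varepsilon$ by (10), continuity yields $r\in(r_0,3/4)$ with $\hat\Pi(r)=4\varepsilon$. By (4) and Claim 1,
$$
d(r)\big(\hat W(r)-\tfrac{14}{19}\hat W^*\big)\ge\gamma\hat W^*-4\varepsilon\ge2\varepsilon.
$$
Since $0<d(r)\le1$, this $r$ satisfies (12). ∎

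### A.2. Proof of Theorem 2

Let $\lambda=2/5$, and let $U_B$ and $U_S$ be the traders' ex ante utilities. Since $\Pi=W-U_B-U_S$, we need to bound
$$
L=W+\lambda\Pi=(1+\lambda)W-\lambda(U_B+U_S).
$$
For a staircase, the payment rule and summation by parts give
$$
U_B=\sum_{k=1}^{n-1}p_kq_{k+1}(b_{k+1}-b_k)\quad\text{and}\quad U_S=\sum_{k=1}^{n-1}p_kq_{k+1}(s_{k+1}-s_k).\tag{13}
$$

**Lemma 2.** *For bounded priors, the supremum of $L$ over all designs equals its supremum over staircases.*

*Proof.* We use ironing in the following form (Myerson, 1981; see also Kleiner, Moldovanu, and Strack, 2021). For positive weights $f_i$ and any finite sequence $\phi_i$, there is a nondecreasing sequence $\bar\phi_i$ such that
$$
\sum_i f_i\phi_i\xi_i\le\sum_i f_i\bar\phi_i\xi_i\quad\text{for every nondecreasing sequence }\xi_i.\tag{14}
$$
Equality holds if $\xi$ is constant on each *block*, that is, on each maximal run of indices on which $\bar\phi$ is constant.

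*Step 1: finite signals.* Take any design and $\varepsilon>0$. Group the buyer's signal realizations by their posterior means, using finitely many intervals of length at most $\varepsilon$, and discard null groups. Index the groups by $i=1,2,\dots$ in increasing order. Let them have probabilities $f_i$ and means $b_i$, and let $q_i=\sum_{l\ge i}f_l$. Define $g_j$, $s_j$, and $p_j=\sum_{l\le j}g_l$ similarly for the seller.

Let $\chi_{ij}$ be the average probability of trade between groups $i$ and $j$. By incentive compatibility, $X_i=\sum_jg_j\chi_{ij}$ is nondecreasing and $Y_j=\sum_if_i\chi_{ij}$ is nonincreasing.

Let $U_i\ge0$ be the buyer's average utility in group $i$, and let $\Delta_i$ be the oscillation of his interim probability of trade within this group. This probability is monotone in the posterior mean, so $\sum_i\Delta_i\le1$. Averaging the constraints that realizations in group $i+1$ do not mimic realizations in group $i$ gives
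$$
U_{i+1}-U_i\ge X_i(b_{i+1}-b_i)-\varepsilon\Delta_i.
$$
Hence $U_B\ge\sum_iq_{i+1}X_i(b_{i+1}-b_i)-\varepsilon$, and similarly for the seller. Replacing posterior means by group means changes $W$ by at most $2\varepsilon$. Thus $L\le\tilde L+4\varepsilon$, where
$$
\tilde L=(1+\lambda)\sum_{i,j}f_ig_j\chi_{ij}(b_i-s_j)-\lambda\sum_iq_{i+1}X_i(b_{i+1}-b_i)-\lambda\sum_jp_jY_{j+1}(s_{j+1}-s_j).
$$
The remaining steps produce a staircase without decreasing $\tilde L$.

*Step 2: monotone partitions.* The terms of $\tilde L$ that involve $b$ have the form $\sum_if_i\phi_ib_i$, with $\phi$ independent of $b$. Iron $\phi$, associate index $i$ with the ranks $(q_{i+1},q_i]$, and let $b_i^*$ be the average of $V$ over the ranks of the block that contains $i$. Then
$$
\sum_if_i\phi_ib_i\le\sum_if_i\bar\phi_ib_i\le\sum_if_i\bar\phi_ib_i^*=\sum_if_i\phi_ib_i^*.
$$
The first and last relations follow from (14). The middle one holds because $\bar\phi$ is nondecreasing and $\sum_{l\ge i}f_lb_l\le\int_0^{q_i}V\,\mathrm dq$, with equality for $i=1$.

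Replace $b$ by $b^*$, merge the groups in each block, and average $\chi$ over them. Merging changes only the second sum in $\tilde L$. There it replaces the largest $X_i$ in each block by the block average, which weakly increases $\tilde L$. The buyer's signal is now a monotone partition. Apply the symmetric argument to the seller.

*Step 3: deterministic trade.* For the resulting signals, write $\tilde L=\sum_if_i\phi_iX_i-\sum_jg_j\psi_jY_j$, where $\phi$ and $\psi$ are new coefficients that do not depend on $\chi$. Applying (14) to $X$ and $-Y$ gives
$$
\tilde L\le\sum_{i,j}f_ig_j\max\{\bar\phi_i-\bar\psi_j,0\},
$$
and the monotone rule $\chi_{ij}=\mathbf 1\{\bar\phi_i>\bar\psi_j\}$ attains this bound. Adopt this rule.

*Step 4: merging.* With $X_0=0$, the terms of $\tilde L$ that involve $b$ equal
$$
\sum_if_iX_ib_i+\lambda\sum_iq_i(X_i-X_{i-1})b_i.
$$
Merge each maximal run of buyer groups with the same $X_i$. The first sum is unchanged. In the second sum, the lowest mean in the run is replaced by the mean of the whole run, so $\tilde L$ weakly increases. Do the same for the seller. The result is a staircase, and its value of $L$ equals $\tilde L$ by (13). Since $\varepsilon$ is arbitrary, the lemma follows. ∎

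From now on, the priors are given by (5). We measure ranks by Lebesgue measure on $(0,M]$, which multiplies $W^*$, $W$, and $\Pi$ by $M^2$. By (5),
$$
V(q)-C(p)=\nu\{a\ge q,\ z\ge p\}-\nu\{a<q,\ z<p\}.\tag{15}
$$
No point in the support of $\nu$ strictly exceeds another in both coordinates, so at most one term on the right is nonzero. Therefore,
$$
W^*=\int az\,\mathrm d\nu=1+2\int_0^{5/4}z(h)\,\mathrm dh=\frac52.
$$
We must show that $L$ is bounded by a constant below $\frac{13}{15}\cdot\frac52=\frac{13}6$.

Fix a staircase, with $q_0=p_{n+1}=M$ and $p_{-1}=0$. For $q\in(q_{i+1},q_i]$, let $i(q)=i$ and $H(q)=p_i$. The trading region is $D=\{(q,p):p\le H(q)\}$. Let $D^+(a,z)$ be the area of $D\cap\{q\le a,\,p\le z\}$, and let $D^-(a,z)$ be the area of $D\cap\{q>a,\,p>z\}$. By (15), $W=\int(D^+-D^-)\,\mathrm d\nu$.

Next, $U_B$ is linear in $V$, and $V(q)=\int\mathbf 1\{q\le a\}\,\mathrm d\nu$. Let $i=i(a)$ and write $a=\theta q_i+(1-\theta)q_{i+1}$. The average of $\mathbf 1\{q\le a\}$ over the buyer's $k$th interval is $0$ for $k<i$, is $\theta$ for $k=i$, and is $1$ for $k>i$. So (13) gives $U_B=\int R_B(a)\,\mathrm d\nu$, where
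$$
R_B(a)=\theta q_ip_{i-1}+(1-\theta)q_{i+1}p_i=ap_{i-1}+(1-\theta)q_{i+1}(p_i-p_{i-1}).\tag{16}
$$
Symmetrically, $U_S=\int R_S(z)\,\mathrm d\nu$ with $R_S\ge0$. Thus,
$$
L=\int\ell\,\mathrm d\nu,\quad\text{where}\quad\ell(a,z)=(1+\lambda)\big(D^+(a,z)-D^-(a,z)\big)-\lambda\big(R_B(a)+R_S(z)\big).\tag{17}
$$

We may assume that $L\ge0$. Fix $\delta\in(0,1/4)$, and take $K\ge1/\delta$ large enough that $(e^K-1)\delta$ and $(e^{K\delta/4}-1)\delta^2/8$ both exceed $5/2$. Below, $O(\delta)$ denotes a quantity bounded by an absolute constant times $\delta$.

**Claim 2.** *$H(a(h))\le z(h)+\delta$ for all $h\in[0,5/4]$.*

*Proof.* Since $L\ge0$ and $D^+\le az$, we have $\int D^-\,\mathrm d\nu\le5/2$. Suppose that $H(a(h))>z(h)+\delta$. If $h\le1/4$, then $z(h)=1$, so $D^-(1,1)\ge(e^K-1)\delta>5/2$, a contradiction. If $h>1/4$, then every $h'\in[h-\delta/2,h-\delta/4]$ satisfies
$$
D^-(a(h'),z(h'))\ge\big(a(h)-a(h')\big)\frac\delta2\ge a(h')\big(e^{K\delta/4}-1\big)\frac\delta2.
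$$
Integrating against $\mathrm dh'/a(h')$ again gives more than $5/2$. ∎

To bound the first wing, assign to each index $k\in\{0,\dots,i(e^K)\}$ the score $e_k=p_k+\lambda(p_k-p_{k-1})$. Call $k$ a *record* if $e_k>e_l$ for all $0\le l<k$. In particular, $0$ is a record. List the heights $p_k$ of the records as $\pi_1>\dots>\pi_N=0$. Let $\eta_j=\pi_j-\pi_{j+1}$ for $j<N$, and let $\eta_N=0$. By Claim 2, $\pi_1\le1+\delta$. Define
$$
t=1-\min\{\pi_1,1\}\quad\text{and}\quad\eta=\eta_1.
$$
The priors are symmetric under exchanging the two ranks, so we can define $t'$ and $\eta'$ for the second wing in the same way.

**Claim 3.** *The first wing contributes to (17) at most*
$$
\tfrac34-\tfrac14t-\tfrac12t^2+\tfrac25\big[(\tfrac14+t)\eta-\eta^2\big]+O(\delta).
$$
*The same bound holds for the second wing with $t'$ and $\eta'$.*

*Proof.* Let $m(h)$ be the average of $\min\{H,1\}$ over $(0,a(h)]$. Then $D^+(a(h),z(h))\le a(h)m(h)$. The function $m$ is absolutely continuous, takes values in $[0,1]$, and satisfies $m'(h)=K\big(\min\{H(a(h)),1\}-m(h)\big)$ almost everywhere. Hence $\int m\,\mathrm dh\le\int H(a(h))\,\mathrm dh+1/K$. Also, $R_B(a)\ge ap_{i(a)-1}$ by (16). Dropping $D^-$ and $R_S$, we see that the wing contributes at most
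$$
\int_0^{5/4}e_{i(a(h))}\,\mathrm dh+O(\delta).
$$

Each index has a score no larger than that of the last record at or before it, and the scores of records increase with their heights. So, by Claim 2, $e_{i(a(h))}$ is at most the score of the highest record whose height is at most $z(h)+\delta$. The set of $h$ for which this record has height $\pi_j$ has length at most $5/4-\pi_1+\delta$ if $j=1$, and at most $\eta_{j-1}$ if $j\ge2$. The score of this record is at most $\pi_j+\lambda\eta_j$. Therefore, the integral is at most
$$
\big(\tfrac54-\pi_1+\delta\big)(\pi_1+\lambda\eta_1)+\sum_{j=2}^N\eta_{j-1}(\pi_j+\lambda\eta_j).
$$
We have
$$
\sum_{j=2}^N\eta_{j-1}\pi_j=\tfrac12\pi_1^2-\tfrac12\sum_{j=1}^N\eta_j^2\quad\text{and}\quad\lambda\eta_{j-1}\eta_j\le\tfrac1{10}\eta_{j-1}^2+\tfrac25\eta_j^2 .
$$
It follows that $\sum_{j=2}^N\eta_{j-1}(\pi_j+\lambda\eta_j)\le\frac12\pi_1^2-\frac25\eta_1^2$. Substituting $\pi_1=1-t+O(\delta)$ proves the claim. ∎

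**Claim 4.** *The center contributes*
$$
\ell(1,1)\le1-\lambda+\lambda(t+t')+\max\big\{0,\ \lambda(t'\eta+t\eta')-(1+\lambda)tt'\big\}+O(\delta).
$$

*Proof.* Let $k$ be the highest record of the first wing. Then $q_k\ge e^K$, $p_k=\pi_1$, and $p_k-p_{k-1}\le\eta$. Let $k'$ be its counterpart for the second wing, so $q_{k'}\le1+\delta$ and $\min\{q_{k'},1\}=1-t'$. Since $q_k>q_{k'}$, we have $k<k'$. Hence,
$$
\sigma=\min\{q_{k+1},1\}\in[1-t',1]\quad\text{and}\quad\tau=\min\{p_{k'-1},1\}\in[1-t,1].
$$

Within the unit square, points of $D$ with $q>\sigma$ have $p\le1-t$, and points of $D$ with $p>\tau$ have $q\le1-t'$. So
$$
D^+(1,1)\le\sigma\tau+(1-\sigma)(1-t)+(1-\tau)(1-t').\tag{18}
$$

If $q_{k+1}\ge1$, then $i(1)>k$, and (16) gives $R_B(1)\ge p_k$. If $q_{k+1}<1$, then $i(1)=k$ and $\theta\le e^{-K}\le\delta$, and (16) gives $R_B(1)\ge p_k-(1-\sigma+\theta)\eta$. In both cases, and symmetrically for the seller,
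$$
R_B(1)\ge1-t-(1-\sigma)\eta-O(\delta),\qquad R_S(1)\ge1-t'-(1-\tau)\eta'-O(\delta).\tag{19}
$$

Substitute (18) and (19) into (17) and drop $D^-$. Up to $O(\delta)$, the resulting bound is affine in each of $\sigma$ and $\tau$, so it is maximized at a vertex of $[1-t',1]\times[1-t,1]$. At $(1,1)$, it equals $1-\lambda+\lambda(t+t')$. At the other three vertices, the right side of (18) equals $1-tt'$, and $(1-\sigma)\eta+(1-\tau)\eta'\le t'\eta+t\eta'$. The claim follows. ∎

It remains to add the bounds in Claims 3 and 4. We eliminate $\eta$ and $\eta'$ using $\frac25(y\eta-\eta^2)\le\frac1{10}y^2$, which holds for all $y$.

If the maximum in Claim 4 equals zero, then, up to $O(\delta)$,
$$
L\le\frac{21}{10}+\sum_{y=t,\,t'}\Big[\frac3{20}y-\frac12y^2+\frac1{10}\Big(\frac14+y\Big)^2\Big]=\frac{169}{80}+\sum_{y=t,\,t'}\Big[\frac15y-\frac25y^2\Big]\le\frac{173}{80}.
$$
Otherwise, let $T=t+t'$. Since $\frac12(t^2+t'^2)+(1+\lambda)tt'\ge\frac12T^2$, we have, up to $O(\delta)$,
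$$
L\le\frac{21}{10}+\frac3{20}T-\frac12T^2+\frac15\Big(\frac14+T\Big)^2=\frac{169}{80}+\frac14T-\frac3{10}T^2\le\frac{1039}{480}.
$$
Thus, every staircase satisfies $L\le\frac{1039}{480}+O(\delta)$. For small $\delta$, this bound is below $\frac{1040}{480}=\frac{13}6$. By Lemma 2, it applies to every design. ∎

### A.3. Proof of Proposition 1

Fix $\varepsilon>0$ and approximate the priors by continuous priors as in the proof of Theorem 1. Use the cutoffs of the alternating staircase with ratio $r_0$ for the continuous priors. By (10) and (11), under the original priors this staircase earns
$$
\Pi\ge\frac{\sqrt2-1}2(W^*-\varepsilon)-4\varepsilon.
$$
Letting $\varepsilon\to0$ completes the proof. ∎
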